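\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\uk}{\underline{\Bbbk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Cat}{{\mathscr{C}at}}
\newcommand{\Coh}{{\mathscr{C}oh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hot}{\mathrm{Hot}}
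\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\sotimes}{\mathbin{\overset{\sim}{\otimes}}}
\newcommand{\pp}{\mathbin{\square}}

\title{\sc The homotopy type of the twisted tensor product\\ of arbitrary dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}{\parbox{4.5in}{{\sc Abstract.}
Shoikhet proved that his twisted tensor product $C\sotimes D$ is quasi-equivalent to $C\otimes D$ when $C$ and $D$ are cofibrant dg categories over a field. We remove all the hypotheses: for any small dg categories over any commutative ring, the projection $C\sotimes D\to C\otimes D$ is a natural deformation retraction on each complex of morphisms. This follows from a closed formula for $C\sotimes D$ in terms of noncommutative differential forms. We deduce that, over a field, $\sotimes$ satisfies the pushout-product axiom. Finally, we show that the remaining defects of $\sotimes$ cannot all be repaired: over a non-zero ring, the category of small dg categories carries no monoidal model structure whose weak equivalences are the quasi-equivalences (or the Morita equivalences), whatever the tensor product and the cofibrations.
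}}
\end{center}
}

\section*{\sc Introduction}

\subsection{\sc }
Lack [L] established two basic homotopical properties of the Gray product of 2-categories. It is weakly equivalent to the cartesian product for every pair of 2-categories, and it turns 2-categories into a monoidal model category. In this paper we determine what becomes of these two statements for dg categories.

The dg analogue of the Gray product is the {\it twisted tensor product} $C\sotimes D$ of Shoikhet [Sh1]. It is characterized by the adjunction
\begin{equation}\label{adj}
\Fun_\dg(C\sotimes D,E)=\Fun_\dg(C,\Coh_\dg(D,E)),
\end{equation}
in which $\Coh_\dg(D,E)$ is formed by dg functors and their coherent natural transformations. It comes with a projection $p\colon C\sotimes D\to C\otimes D$, which is the identity on objects.

The main theorem of [Sh1], as restated in the introduction to [Sh2], says that $p$ is a quasi-equivalence if the ground ring is a field and both $C$ and $D$ are cofibrant. The proof relies on the theorems of To\"en [To] and Faonte [Fa] on the derived internal Hom. A direct computation, covering the products of interval categories needed for the 2-operad of [Sh2], was given later in [Sh3]. For general $C$ and $D$ the homotopy type of $C\sotimes D$ is left open in [Sh1, Sect.~2.3]. Our main result determines it.

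\begin{theorem}\label{theorem01}
Let $\k$ be any commutative ring, and let $C,D$ be any small dg categories over $\k$. There is an isomorphism of complexes, natural in $C$ and $D$,
\begin{equation}\label{formula}
(C\sotimes D)\big((x,y),(x',y')\big)\ \cong\ \bigoplus_{n\ge0}\ \Omega^n_C(x,x')\otimes K^{\otimes_Dn}(y,y').
\end{equation}
Here $\Omega_C^n$ is the bimodule of noncommutative $n$-forms on $C$, and $K$ is the kernel of the augmentation of the normalized bar resolution of $D$. The dg functor $p$ is the projection onto the summand $n=0$, and all other summands are naturally contractible. In particular, $p\colon C\sotimes D\to C\otimes D$ is always a quasi-equivalence.
\end{theorem}

No flatness is assumed, and the tensor products are the underived ones. The composition in $C\sotimes D$ is also given by a closed formula, see \eqref{fedosov}.

\begin{remark}
It is stated in [Sh1, Sect.~2.1], without an example, that $C\sotimes D$ and $C\otimes D$ are not quasi-equivalent in general. The introductions to [Sh2] and [BS] make a similar comment on the associator of $\sotimes$. Theorem \ref{theorem01} and Corollary \ref{corassoc} correct these comments.
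\end{remark}

\subsection{\sc }
We turn to the second property of the Gray product. For dg functors $i\colon C\to C'$ and $j\colon D\to D'$, consider the canonical dg functor
$$
i\pp j\colon\ (C\sotimes D')\sqcup_{C\sotimes D}(C'\sotimes D)\longrightarrow C'\sotimes D'.
$$
Call $D$ {\it locally cofibrant} if all the complexes $D(y,y')$ and $D(y,y)/\k\cdot\id_y$ are cofibrant. Every dg category over a field is locally cofibrant, and so is every cofibrant dg category over a ring.

\begin{theorem}\label{theorem02}
Let $i\colon C\to C'$ and $j\colon D\to D'$ be cofibrations for the Tabuada model structure, with $D$ locally cofibrant. Then $i\pp j$ is a cofibration. It is a quasi-equivalence as soon as one of $i$, $j$ is.
\end{theorem}

Over a field, the case $C=D=\varnothing$ is the cofibrancy statement in [Sh1, Th.~2.4]. It follows from Theorem \ref{theorem02} that \eqref{adj} is a Quillen adjunction for cofibrant $D$. Our proofs do not use the derived internal Hom, so its existence comes out as a corollary.

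Nevertheless, $\sotimes$ does not give a monoidal model category, because its associator is not invertible [Sh2]. The ordinary tensor product does not give one either, because it does not preserve cofibrancy. One may hope to do better with a third tensor product, or with another class of cofibrations. This turns out to be impossible.

\begin{theorem}\label{theorem03}
Let $\k$ be a non-zero commutative ring. Consider any closed model structure on $\Cat_\dg(\k)$ whose class of weak equivalences is that of quasi-equivalences, or that of Morita equivalences. Then:
\begin{itemize}
\item[(i)] no monoidal structure, symmetric or not, makes it a monoidal model category;
\item[(ii)] the derived tensor product is not the left derived functor of any Quillen bifunctor $\Cat_\dg(\k)\times\Cat_\dg(\k)\to\Cat_\dg(\k)$.
\end{itemize}
\end{theorem}

We use the definitions of [Hov, Ch.~4], so a Quillen bifunctor has a right adjoint in each variable. Over a field, Theorems \ref{theorem01} and \ref{theorem02} show that $\sotimes$ has everything that (ii) asks for except the second right adjoint. Theorem \ref{theorem03} concerns the category $\Cat_\dg(\k)$ itself. Over a field, a Quillen equivalent monoidal model category does exist, by the work of Holstein and Lazarev [HL].

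\subsection{\sc }
Several ideas used below come from earlier work.

\subsubsection{}
Cuntz and Quillen [CQ] describe the free product $A*A$ as the space of noncommutative forms on $A$ with a Fedosov product. Castiglioni and Corti\~nas [CC] extend this to the free product of any finite number of copies of $A$. Up to sign conventions, our product \eqref{fedosov} is the one of [CC, Sect.~5], with their tensor algebra replaced by the differential tensor algebra that Roiter [R] attaches to a coring. The new point is that for the bar resolution this construction yields $C\sotimes D$. The presentation in Section \ref{sectiondef} is a version, for corings, of the Sweedler product of Anel and Joyal [AJ].

\subsubsection{}
The closest precedent for Theorem \ref{theorem03} is the theorem of Bourke and Gurski [BG] that the model category of Gray-categories is not monoidal for any tensor product. From them, and from Foltz, Lair and Kelly [FLK], we take the idea of testing a tensor product on the cocategory formed by the free arrow, and of looking for the obstruction in the interchange law. The obstruction we find uses the additive structure, and it needs no information on the unit or on the cofibrations.

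\subsection{\sc }
Section 1 expresses coherent natural transformations through the bar coring, and introduces the two differential calculi entering \eqref{formula}.

Section 2 contains the computation of $C\sotimes D$. Theorem \ref{theorem01} is the union of Theorems \ref{theoriso} and \ref{theorht}. No model categories are used up to this point.

Section 3 collects what we need about closed model categories.

Sections 4 and 5 are independent of each other. They prove Theorems \ref{theorem02} and \ref{theorem03}, respectively. The heart of the latter proof is Key-Lemma \ref{keylemma}.

\section{\sc Coherent natural transformations and corings}

\subsection{\sc Notations}
We fix a commutative ring $\k$ and write $\otimes$ for $\otimes_\k$. Differentials have degree $+1$ and are denoted by $d$. The degree of an element $v$ is $|v|$, and signs follow the Koszul rule. Small dg categories and dg functors form the category $\Cat_\dg(\k)$, with sets of morphisms $\Fun_\dg(-,-)$. Its localization by the quasi-equivalences is $\Hot$. We often write $1$ for an identity morphism, and $\uk$ is the dg category with one object whose endomorphisms are $\k$.

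A {\it bimodule} over a dg category $A$ is a family of complexes $M(a,b)$, $a,b\in\Ob(A)$, with commuting left and right dg actions of $A$, written as compositions. Let $A_0$ be the coproduct of copies of $\uk$ indexed by $\Ob(A)$. An $A_0$-bimodule is called a {\it quiver}. We abbreviate $\otimes_{A_0}$ to $\odot$, so that
$$
(M\odot N)(a,c)=\bigoplus_b M(b,c)\otimes N(a,b).
$$
The quiver $\bar A$ is the cokernel of the unit map $A_0\to A$. We do not assume that this map is injective.

A {\it pointed coring} over $A$ is a bimodule $Q$ with the following data:
\begin{itemize}
\item closed bimodule maps $\Delta\colon Q\to Q\otimes_AQ$ and $\chi\colon Q\to A$ of degree 0, which are a coassociative coproduct and its counit;
\item closed elements $e=e_a\in Q(a,a)$ of degree 0, such that $\Delta e=e\otimes e$ and $\chi(e)=1$.
\end{itemize}
We write $\Delta\pi=\sum\pi_{(1)}\otimes\pi_{(2)}$. For $K=\Ker\chi$, the maps $a\mapsto ea$ and $a\mapsto ae$ give decompositions
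\begin{equation}\label{split}
Q=eA\oplus K\ \text{ as right modules},\qquad Q=Ae\oplus K\ \text{ as left modules}.
\end{equation}

\subsection{\sc The bar coring}
The normalized bar resolution of a dg category $D$ is the bimodule
$$
P=P_D=\bigoplus_{r\ge0}D\odot\bar D[1]^{\odot r}\odot D.
$$
Its elements are written as $a[g_1|\dots|g_r]b$. With $\eta_i=\sum_{l\le i}(|g_l|-1)$, the differential is determined by
\begin{equation}\label{bardiff}
\begin{aligned}
d[g_1|\dots|g_r]={}&g_1[g_2|\dots|g_r]+\sum_{i=1}^{r-1}(-1)^{\eta_i}[g_1|\dots|g_ig_{i+1}|\dots|g_r]\\
&-(-1)^{\eta_{r-1}}[g_1|\dots|g_{r-1}]g_r-\sum_{i=1}^r(-1)^{\eta_{i-1}}[g_1|\dots|dg_i|\dots|g_r]
\end{aligned}
\end{equation}
for $r\ge1$, and by $d[\,]=0$. It is a pointed coring, with $e=[\,]$ and
$$
\Delta[g_1|\dots|g_r]=\sum_{i=0}^r[g_1|\dots|g_i]\otimes[g_{i+1}|\dots|g_r].
$$
The counit sends $a[\,]b$ to $ab$ and vanishes for $r\ge1$.

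For dg functors $F,G\colon D\to E$, the complex of {\it coherent natural transformations} is the normalized Hochschild complex of $D$ with coefficients in $E(F-,G-)$, that is,
\begin{equation}\label{coh}
\Coh_\dg(D,E)(F,G)=\uHom_{D\text{-}D}\big(P,\,E(F-,G-)\big).
\end{equation}
These are the complexes of morphisms of the dg category $\Coh_\dg(D,E)$. The identity of $F$ is $F\circ\chi$, and the composition is the cup product
$$
(\psi\psi')(\pi)=\sum(-1)^{|\psi'||\pi_{(1)}|}\psi(\pi_{(1)})\,\psi'(\pi_{(2)}).
$$

\begin{lemma}\label{lemmacontr}
Let $K=\Ker(\chi\colon P\to D)$. For $n\ge1$ the complexes $K^{\otimes_Dn}(y,y')$ have contracting homotopies, natural in $D$.
\end{lemma}
\begin{proof}
Put $h(a[g_1|\dots|g_r]b)=[a|g_1|\dots|g_r]b$. This map is right $D$-linear and takes values in $K$. By \eqref{bardiff}, $(dh+hd)(\pi)=\pi-e\chi(\pi)$. So $h$ contracts $K$ as a right module, and $h\otimes\id$ contracts $K\otimes_DK^{\otimes_D(n-1)}$.
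\end{proof}

\subsection{\sc Two differential calculi}
The next construction is due to Roiter [R]. We give the proof, to make clear that it needs no flatness.

\begin{lemma}\label{lemmaroiter}
Let $Q$ be a pointed coring over $A$. Assume that, as a graded right module, $Q\cong V\odot A$ for a graded quiver $V$. Put $\Lambda^n=K^{\otimes_An}$, with $\Lambda^0=A$. Then there are unique chain maps $\partial\colon\Lambda^n\to\Lambda^{n+1}$ of degree 0 such that
\begin{equation}\label{partial}
\partial a=ea-ae,\qquad \partial\kappa=e\otimes\kappa-\Delta\kappa+\kappa\otimes e\qquad(a\in A,\ \kappa\in K),
\end{equation}
and $\partial(\lambda\mu)=(\partial\lambda)\mu+(-1)^n\lambda\,\partial\mu$ for $\lambda\in\Lambda^n$. They satisfy $\partial^2=0$.
\end{lemma}
\begin{proof}
All tensor products in this proof are over $A$. The bimodules $Q^{\otimes n}$ carry the operators
$$
\partial\lambda=e\otimes\lambda+\sum_{i=1}^n(-1)^i\Delta_i\lambda+(-1)^{n+1}\lambda\otimes e,
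$$
where $\Delta_i$ is $\Delta$ applied to the $i$-th factor. The $n+2$ maps in this sum satisfy the identities for cofaces, hence $\partial^2=0$. The Leibniz rule holds because the two terms $\lambda\otimes e\otimes\mu$ cancel.

The natural map $K^{\otimes n}\to Q^{\otimes n}$ is a split injection of graded quivers, by induction on $n$. Indeed, it factors as
$$
K\otimes K^{\otimes(n-1)}\to Q\otimes K^{\otimes(n-1)}\to Q\otimes Q^{\otimes(n-1)}.
$$
The first arrow splits by \eqref{split}, and the second one splits because $Q\otimes-\cong V\odot-$.

By the Leibniz rule, it remains to see that $\partial A\subset K$ and $\partial K\subset K\otimes K$. The first inclusion is clear. The decomposition $Q\otimes Q=(eA\oplus K)\otimes(Ae\oplus K)$ shows that $K\otimes K$ is the common kernel of $\chi\otimes\id$ and $\id\otimes\chi$, and both of these maps kill $\partial\kappa$.
\end{proof}

We call $n$ the {\it weight}. The weight does not contribute to the degree, nor to the Koszul signs.

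We apply Lemma \ref{lemmaroiter} twice. For $Q=P_D$ we denote the result by $(\Lambda_D,\partial)$. From now on $K$ stands for $\Lambda^1_D$.

For a dg category $C$, take $Q=C\odot C$, with $e=1\otimes1$, with $\Delta(aeb)=ae\otimes eb$, and with the composition as the counit. The result is the calculus of {\it noncommutative differential forms} [CQ], which we denote by $(\Omega_C,\delta)$. As a left module, $\Omega_C^1\cong Q/Ce=C\odot\bar C$, and $f_0\,\delta f_1$ corresponds to $f_0\otimes\bar f_1$. Taking tensor powers over $C$, we get isomorphisms
\begin{equation}\label{forms}
C\odot\bar C^{\odot n}\xrightarrow{\ \cong\ }\Omega^n_C,\qquad f_0\otimes\bar f_1\otimes\dots\otimes\bar f_n\mapsto f_0\,\delta f_1\cdots\delta f_n.
\end{equation}

\section{\sc The twisted tensor product}

\subsection{\sc The definition}\label{sectiondef}
The dg category $C\sotimes D$ has the pairs $(x,y)\in\Ob(C)\times\Ob(D)$ as objects. It is generated by the images of chain maps
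$$
\begin{aligned}
D(y,y')&\to(C\sotimes D)\big((x,y),(x,y')\big),& g&\mapsto 1_x\otimes g,\\
C(x,x')\otimes P(y,y')&\to(C\sotimes D)\big((x,y),(x',y')\big),& f\otimes\pi&\mapsto\langle f,\pi\rangle,
\end{aligned}
$$
subject to the following relations:
\begin{itemize}
\item[$(T_1)$] $g\mapsto1_x\otimes g$ is a dg functor for each $x$;
\item[$(T_2)$] $\langle f,a\pi b\rangle=(-1)^{|f||a|}(1\otimes a)\langle f,\pi\rangle(1\otimes b)$;
\item[$(T_3)$] $\langle1_x,\pi\rangle=1_x\otimes\chi(\pi)$;
\item[$(T_4)$] $\langle ff',\pi\rangle=\sum(-1)^{|f'||\pi_{(1)}|}\langle f,\pi_{(1)}\rangle\langle f',\pi_{(2)}\rangle$.
\end{itemize}
By \eqref{coh}, a system of objects and morphisms in $E$ satisfying these relations is the same thing as a dg functor $C\to\Coh_\dg(D,E)$. So \eqref{adj} holds, naturally in all three arguments. Since the dg category of [Sh1] has the same universal property [Sh1, Th.~2.2], the two definitions agree. In the notation of that paper,
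$$
f\otimes\id=\langle f,e\rangle,\qquad \varepsilon(f;g_1,\dots,g_r)=\pm\langle f,[g_r|\dots|g_1]\rangle.
$$
The projection $p\colon C\sotimes D\to C\otimes D$ is given by $p(1\otimes g)=1\otimes g$ and $p\langle f,\pi\rangle=f\otimes\chi(\pi)$.

\subsection{\sc The Fedosov product}
Both $\Omega_C=\bigoplus\Omega_C^n$ and $\Lambda_D=\bigoplus\Lambda_D^n$ are dg categories with respect to $d$. Consider their ordinary tensor product. On it we have two chain maps of degree 0, namely $\delta=\delta\otimes\id$ and $\partial=\id\otimes\partial$, and they commute. Define
$$
R=\bigoplus_{n\ge0}R_n\subset\Omega_C\otimes\Lambda_D,\qquad R_n=\Omega_C^n\otimes\Lambda_D^n.
$$
For composable $u\in R_n$ and $v\in R_m$ set
\begin{equation}\label{fedosov}
u\star v=uv-(-1)^n(\partial u)(\delta v)\ \in R_{n+m}\oplus R_{n+m+1}.
\end{equation}
The products on the right are taken in $\Omega_C\otimes\Lambda_D$. We shall use repeatedly that $u\star v=uv$ if $\partial u=0$ or $\delta v=0$.

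\begin{lemma}\label{lemmaassoc}
$(R,\star,d)$ is a dg category.
\end{lemma}
\begin{proof}
The elements $1\otimes1$ are units, since $\partial$ and $\delta$ kill them. The differential $d$ is a derivation of $\star$, since $\partial$ and $\delta$ are chain maps of degree 0. Let $u\in R_n$, $v\in R_m$, $w\in R_l$. Expand $(u\star v)\star w$ by the Leibniz rule for $\partial$, and $u\star(v\star w)$ by the Leibniz rule for $\delta$. As $\partial^2=\delta^2=0$, both expansions give
$$
\begin{aligned}
uvw&-(-1)^n(\partial u)(\delta v)w-(-1)^mu(\partial v)(\delta w)\\
&-(-1)^{n+m}(\partial u)v(\delta w)+(-1)^{n+m}(\partial u)(\partial\delta v)(\delta w).
\end{aligned}
$$
\end{proof}

\begin{theorem}\label{theoriso}
For $\pi\in P$ put $\bar\pi=\pi-e\chi(\pi)\in K$. The formulas
\begin{equation}\label{Psi}
\Psi(1\otimes g)=1\otimes g,\qquad\Psi\langle f,\pi\rangle=f\otimes\chi(\pi)+\delta f\otimes\bar\pi
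\end{equation}
define an isomorphism of dg categories $\Psi\colon C\sotimes D\to(R,\star,d)$, natural in $C$ and $D$.
\end{theorem}
\begin{proof}
{\it Step 1: $\Psi$ is a dg functor.} Both formulas in \eqref{Psi} are chain maps, so we have to check the relations. Relations $(T_1)$ and $(T_3)$ hold because $\delta1=0$. Right linearity in $(T_2)$ follows from $\overline{\pi b}=\bar\pi b$. For left linearity, note that $\overline{a\pi}=a\bar\pi-(\partial a)\chi(\pi)$. Therefore
$$
\begin{aligned}
(-1)^{|f||a|}(1\otimes a)\star\Psi\langle f,\pi\rangle&=f\otimes a\chi(\pi)+\delta f\otimes a\bar\pi-\delta f\otimes(\partial a)\chi(\pi)\\
&=\Psi\langle f,a\pi\rangle.
\end{aligned}
$$

Now fix $f$ and $f'$. By $(T_2)$, the expression
$$
\mu(\pi_1\otimes\pi_2)=(-1)^{|f'||\pi_1|}\,\Psi\langle f,\pi_1\rangle\star\Psi\langle f',\pi_2\rangle
$$
is well defined on $P\otimes_DP$. Relation $(T_4)$ says that $\mu(\Delta\pi)=\Psi\langle ff',\pi\rangle$. Both sides are right $D$-linear in $\pi$. By \eqref{split} we may thus take $\pi=e$ or $\pi=\kappa\in K$. For $\pi=e$ both sides equal $ff'\otimes1$. For $\pi=\kappa$ we have $\Delta\kappa=e\otimes\kappa+\kappa\otimes e-\partial\kappa$ with $\partial\kappa\in K\otimes_DK$, and \eqref{fedosov} gives
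$$
\begin{aligned}
\mu(e\otimes\kappa)&=f\,\delta f'\otimes\kappa,\\
\mu(\kappa\otimes e)&=(\delta f)f'\otimes\kappa+\delta f\,\delta f'\otimes\partial\kappa,\\
\mu(\partial\kappa)&=\delta f\,\delta f'\otimes\partial\kappa.
\end{aligned}
$$
Hence $\mu(\Delta\kappa)=\delta(ff')\otimes\kappa=\Psi\langle ff',\kappa\rangle$.

\smallskip

{\it Step 2: a right inverse.} Define a linear map $\Theta\colon R\to C\sotimes D$ by $\Theta(f\otimes g)=\langle f,eg\rangle$ in weight 0, and by
$$
\Theta(f_0\,\delta f_1\cdots\delta f_n\otimes\kappa_1\cdots\kappa_n)=(-1)^{\nu}\langle f_0,e\rangle\langle f_1,\kappa_1\rangle\cdots\langle f_n,\kappa_n\rangle
$$
in weight $n\ge1$, where $\nu=\sum_{1\le i<l\le n}|\kappa_i||f_l|$. By $(T_3)$ the right-hand side vanishes if some $f_i$ with $i\ge1$ is an identity. By $(T_2)$ it is $D$-balanced in the $\kappa_i$. So $\Theta$ is well defined, by \eqref{forms}.

We have $\Psi\langle f,eg\rangle=f\otimes g$ and $\Psi\langle f,\kappa\rangle=\delta f\otimes\kappa$. The latter element is killed by $\delta$, so $\star$-multiplication by it on the right is the ordinary multiplication. It follows that $\Psi\Theta=\id$.

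\smallskip

{\it Step 3: $\Theta$ is surjective.} Its image $S$ is spanned by the monomials of Step 2 and contains the identities. By \eqref{split} and $(T_2)$, the dg category $C\sotimes D$ is generated by the morphisms $1\otimes g$, $\langle f,\kappa\rangle$ and $\langle f,e\rangle$. It is enough to show that $S$ is stable under right multiplication by each of them. For the first two kinds this follows from $(T_2)$.

For $\langle f,e\rangle$ we use induction on the weight of the monomial. In weight 0, the equality $ge=eg-\partial g$, together with $(T_2)$ and $(T_4)$, gives
$$
(-1)^{|f||g|}\langle f_0,eg\rangle\langle f,e\rangle=\langle f_0,e\rangle\langle f,ge\rangle=\langle f_0f,eg\rangle-\langle f_0,e\rangle\langle f,\partial g\rangle\in S.
$$
A monomial of weight $n\ge1$ has the form $w\langle f_n,\kappa\rangle$, where $w$ is a monomial of weight $n-1$. Write $\partial\kappa=\sum\kappa'\otimes\kappa''$ with $\kappa',\kappa''\in K$. By $(T_4)$,
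$$
\pm\,w\langle f_n,\kappa\rangle\langle f,e\rangle=w\langle f_nf,\kappa\rangle-w\langle f_n,e\rangle\langle f,\kappa\rangle+\sum\pm\,w\langle f_n,\kappa'\rangle\langle f,\kappa''\rangle.
$$
Here $w\langle f_n,e\rangle\in S$ by induction, so every term on the right lies in $S$.

Thus $\Theta$ is inverse to $\Psi$. Naturality is visible from \eqref{Psi}.
\end{proof}

\subsection{\sc The homotopy type of $C\sotimes D$}

\begin{theorem}\label{theorht}
Let $C,D$ be small dg categories over a commutative ring. Put $\sigma(f\otimes g)=\langle f,e\rangle(1\otimes g)$. Then $\sigma$ is a chain map with $p\sigma=\id$, and the complexes of morphisms of $C\sotimes D$ carry operators $H$ of degree $-1$, natural in $C$ and $D$, such that
$$
dH+Hd=\id-\sigma p.
$$
In particular, $p$ is a quasi-equivalence.
\end{theorem}
\begin{proof}
By \eqref{fedosov}, the projection $R\to R_0=C\otimes D$ is a dg functor. Its composition with $\Psi$ agrees with $p$ on the generators, and so equals $p$. The map $\Psi\sigma$ is the inclusion of $R_0$. The differential preserves each $R_n$, and for $n\ge1$ the complexes $R_n=\Omega^n_C\otimes K^{\otimes_Dn}$ are naturally contractible by Lemma \ref{lemmacontr}. Take for $H$ the sum of these contractions, extended by zero on $R_0$.
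\end{proof}

This completes the proof of Theorem \ref{theorem01}. In particular, over a field $\sotimes$ preserves quasi-equivalences in both arguments.

\begin{remark}
Let $I$ be the $\k$-linear category freely generated by one arrow $0\to1$. The complex $(I\sotimes D)((0,y),(1,y'))$ is $P(y,y')$, and \eqref{formula} is the decomposition $P=eD\oplus K$. The complex $(C\sotimes I)((x,0),(x',1))$ is the cone of the inclusion $\Omega^1_C(x,x')\to(C\odot C)(x,x')$, whose cokernel is $C(x,x')$.
\end{remark}

\begin{coroll}\label{corassoc}
Let $\alpha\colon(C\sotimes D)\sotimes E\to C\sotimes(D\sotimes E)$ be a family of dg functors, natural in $C,D,E$, which is the identity on objects and on the morphisms coming from each of the three factors. Then $\alpha$ is a quasi-equivalence for all $C,D,E$. This applies to the associator of {\rm [Sh2]}.
\end{coroll}
\begin{proof}
Homotopy equivalences of complexes are stable under $\otimes$. So, by Theorem \ref{theorht}, the projections from both sides to $C\otimes D\otimes E$ are quasi-equivalences. We check that $\alpha$ commutes with them.

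The source of $\alpha$ is generated by the morphisms coming from the three factors, for which there is nothing to prove, and by
$$
\big\langle1\otimes g,[l_1|\dots|l_m]\big\rangle\quad(m>0),\qquad\big\langle\langle f,[g_1|\dots|g_r]\rangle,[l_1|\dots|l_m]\big\rangle\quad(r+m>0).
$$
The degree of such a generator is less than the sum $N$ of the degrees of its letters. By naturality we may assume that each of $C,D,E$ is freely generated by the corresponding letters, forming a chain of arrows with distinct vertices, and by their differentials. Then the relevant complex of $C\otimes D\otimes E$ vanishes in degrees less than $N$. So both dg functors send the generator to zero.
\end{proof}

\section{\sc Reminder on closed model categories}

\subsection{\sc Complexes and bimodules}\label{sectionbimod}
We use the projective model structures on complexes and on bimodules, see [Hov, Sect.~2.3] and [To, Sect.~3]. The weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. The following facts are standard.
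\begin{itemize}
\item[(B1)] A map is a cofibration if and only if it is a split injection of the underlying graded objects and its cokernel is cofibrant. A contractible complex of projective $\k$-modules is cofibrant. The bimodule $A\odot V\odot A$ is cofibrant if all components of the quiver $V$ are.
\item[(B2)] Complexes form a monoidal model category, and tensoring with a cofibrant complex preserves quasi-isomorphisms.
\item[(B3)] For a cofibration $U\to U'$ and a surjection $M\to M'$ of bimodules, the map
$$
\uHom(U',M)\to\uHom(U,M)\times_{\uHom(U,M')}\uHom(U',M')
$$
is surjective. It is a quasi-isomorphism if one of the two given maps is.
\item[(B4)] Let $j$ be a quasi-equivalence between dg categories whose complexes of morphisms are cofibrant. Then induction $j_!$ and restriction $j^*$ of bimodules form a Quillen equivalence. This is [To, Prop.~3.2] applied to $j\otimes j^{\mathrm{op}}$.
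\end{itemize}

\subsection{\sc The Tabuada model structure}\label{sectiontab}
Tabuada [Tab] constructed a cofibrantly generated model structure on $\Cat_\dg(\k)$ with the quasi-equivalences as weak equivalences. We use the following properties of it.

All objects are fibrant, and fibrations are surjective on complexes of morphisms. The acyclic fibrations are the dg functors which are surjective on objects and are surjective quasi-isomorphisms on complexes of morphisms. The source of each generating acyclic cofibration is $\uk$ or $\uk\sqcup\uk$. Every cofibration with source $A$ is a retract, under $A$, of a transfinite composition of cell attachments. A cell attachment adds either a disjoint object, or a free morphism with a prescribed closed differential.

The next lemma is well known; results of this kind for general enrichments are in [Mu].

\begin{lemma}\label{lemmacell}
Let $j\colon A\to A'$ be a cofibration, and let all complexes $A(a,b)$ be cofibrant.
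\begin{itemize}
\item[(i)] The dg functor $j$ is injective on objects, the maps $A(a,b)\to A'(ja,jb)$ are cofibrations, and all complexes $A'(a',b')$ are cofibrant. For $a'$ outside the image of $j$, the unit $\k\to A'(a',a')$ is a cofibration.
\item[(ii)] Let $A\to B$ be a quasi-equivalence, where all complexes of morphisms of $B$ are cofibrant. Then $A'\to A'\sqcup_AB$ is a quasi-equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
The statements pass to retracts under $A$ and to transfinite compositions, and they are clear when an object is added. Suppose that $A'$ is obtained by adding a morphism $\tau\colon a\to b$. Filter $A'(x,y)$ by the number of occurrences of $\tau$. This filtration is exhaustive, splits in graded modules, and starts with $A(x,y)$. Its $r$-th quotient, $r\ge1$, is a shift of the cofibrant complex
$$
A(b,y)\otimes A(b,a)^{\otimes(r-1)}\otimes A(x,a).
$$
This gives (i). In (ii), the dg functor respects the corresponding filtrations and is a quasi-isomorphism on their quotients, by (B2). It is essentially surjective on $H^0$ because $A\to B$ is.
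\end{proof}

Taking $A=\varnothing$, we see that cofibrant dg categories are locally cofibrant.

\subsection{\sc Other model structures}\label{sectionother}
Here $\k\ne0$, and $\mathscr M$ is any model structure as in Theorem \ref{theorem03}. We use only three properties of its weak equivalences:
\begin{itemize}
\item[(W1)] they include the quasi-equivalences;
\item[(W2)] they induce quasi-isomorphisms on complexes of morphisms;
\item[(W3)] $\varnothing\to\uk$ is not among them.
\end{itemize}
Let $j_0\colon\uk\sqcup\uk\to I$ be the inclusion of the endpoints of the free closed arrow of degree 0. By (W2), it is not a weak equivalence.

\begin{lemma}\label{lemmaj0}
In $\mathscr M$, the object $\uk$ is cofibrant and $j_0$ is a cofibration.
\end{lemma}
\begin{proof}
Let $Z\to\uk$ be a cofibrant replacement. By (W3), $Z$ has an object, so $\uk$ is a retract of $Z$.

Next, factor $j_0$ as a cofibration $\uk\sqcup\uk\to Z'$, which selects objects $z_0$ and $z_1$, followed by a weak equivalence $Z'\to I$. By (W2), the generator of $I(0,1)=\k$ is the image of a closed morphism $z_0\to z_1$ of degree 0. This morphism defines a section $I\to Z'$ under $\uk\sqcup\uk$. So $j_0$ is a retract of a cofibration.
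\end{proof}

We do not know that the fibrations of $\mathscr M$ are surjective on morphisms, but the following substitute will suffice. Its proof is the two-out-of-six argument of [DHKS] showing that homotopy pullbacks depend only on the weak equivalences.

\begin{lemma}\label{lemmafull}
Let $q\colon A\to B$ be a fibration between fibrant objects of $\mathscr M$. Then each map $A(a,a')\to B(qa,qa')$ has an acyclic cokernel.
\end{lemma}
\begin{proof}
For chain maps $M_1\to N\leftarrow M_2$, let $\phi\colon M_1\oplus M_2\to N$ be their difference, and put $M_1\times^h_NM_2=\Cone(\phi)[-1]$. The quotient of this complex by $M_1\times_NM_2=\Ker\phi$ is quasi-isomorphic to $(\Coker\phi)[-1]$.

Factor $q$ as $A\to A'\to B$, a quasi-equivalence followed by a Tabuada fibration. Then factor $A'\to B$ in $\mathscr M$ as $A'\to A''\to B$, a weak equivalence followed by a fibration. By (W1), $A\to A''$ is a weak equivalence between fibrant objects of $\mathscr M$. The pullback of such a map along a fibration is a weak equivalence [Hir, Prop.~13.1.2]. Pulling back along $A\times_BA''\to A''$, we find that $A\times_BA\to A\times_BA''$ is a weak equivalence.

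Let $M,M',M'',N$ be the complexes of morphisms between the images of $a$ and $a'$ in $A,A',A'',B$. Consider
$$
M\times_NM\longrightarrow M\times_NM'\longrightarrow M\times_NM''\longrightarrow M\times^h_NM''.
$$
The composition of the first two arrows is a quasi-isomorphism, by the above and (W2). So is the composition of the last two, because $M'\to N$ is surjective and $M'\to M''$ is a quasi-isomorphism. Hence the middle arrow is a quasi-isomorphism, and then all three are.

The total composition factors through the quasi-isomorphism $M\times_N^hM\to M\times^h_NM''$. Therefore $M\times_NM\to M\times_N^hM$ is a quasi-isomorphism. This means that $\Coker(M\to N)$ is acyclic.
\end{proof}

\section{\sc A proof of Theorem \ref{theorem02}}

\subsection{\sc The idea}
In this section we work with the Tabuada model structure. For $j\colon D\to D'$ and $q\colon E\to E'$, consider the dg functor
$$
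\Xi(j,q)\colon\Coh_\dg(D',E)\to\Coh_\dg(D,E)\times_{\Coh_\dg(D,E')}\Coh_\dg(D',E').
$$
Since \eqref{adj} is natural in all arguments, we have:
\begin{itemize}
\item[$(*)$] $i\pp j$ has the left lifting property with respect to $q$ if and only if $i$ has it with respect to $\Xi(j,q)$.
\end{itemize}
On complexes of morphisms, $\Xi(j,q)$ is controlled by the bar resolutions. What they do not give is the lifting of homotopy equivalences between objects. For this we use Theorem \ref{theorem01}.

\subsection{\sc The bar resolution of a cofibration}

\begin{lemma}\label{lemmabar}
Let $j\colon D\to D'$ be a cofibration, with $D$ locally cofibrant. Then $D'$ is locally cofibrant, and $j_!P_D\to P_{D'}$ is a cofibration of $D'$-bimodules. It is a quasi-isomorphism if $j$ is a quasi-equivalence.
\end{lemma}
\begin{proof}
By Lemma \ref{lemmacell}(i) we may regard $\Ob(D)$ as a subset of $\Ob(D')$, and extend quivers by zero. By the same lemma, each component of $\bar D\to\bar D'$ is a cofibration between cofibrant complexes. In particular, $D'$ is locally cofibrant. By (B2), each component of
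$$
V_r=\bar D[1]^{\odot r}\longrightarrow V'_r=\bar D'[1]^{\odot r}
$$
is a cofibration as well. For $r=0$ this map is $D_0\to D_0'$.

As a graded bimodule, $j_!P_D=\bigoplus_rD'\odot V_r\odot D'$, and it is a direct summand of $P_{D'}$. Put $F_{-1}=j_!P_D$, and
$$
F_r=j_!P_D+\bigoplus_{l\le r}D'\odot V_l'\odot D'\subset P_{D'}.
$$
These are dg subbimodules with union $P_{D'}$. The inclusion $F_{r-1}\subset F_r$ splits in graded bimodules, and its cokernel is the dg bimodule $D'\odot(V'_r/V_r)\odot D'$. By (B1) it is a cofibration. Hence so is $j_!P_D\to P_{D'}$.

The filtration by $r$ shows in the same way that $P_D$ is cofibrant. If $j$ is a quasi-equivalence, then $P_D\to j^*P_{D'}$ is a quasi-isomorphism, by Lemma \ref{lemmacontr}. Its adjoint $j_!P_D\to P_{D'}$ is then a quasi-isomorphism by (B4).
\end{proof}

\subsection{\sc The pushout-product axiom}
Let $i$ and $j$ be as in Theorem \ref{theorem02}, and let $q\colon E\to E'$ be a fibration.

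\smallskip

{\it Step 1.} Suppose that $j$ or $q$ is acyclic. We claim that $\Xi(j,q)$ is an acyclic fibration.

An object of its target is a commutative square from $j$ to $q$, and a preimage of this object is a lifting in the square. So $\Xi(j,q)$ is surjective on objects. For $F,G\colon D'\to E$, the induced map on complexes of morphisms is the map in (B3), for
$$
j_!P_D\to P_{D'}\qquad\text{and}\qquad E(F-,G-)\to E'(qF-,qG-).
$$
By Lemma \ref{lemmabar} it is a surjective quasi-isomorphism, which proves the claim.

By $(*)$, it follows that $i\pp j$ is a cofibration, and that it is acyclic if $j$ is.

\smallskip

{\it Step 2.} Let $i\colon C\to C'$ be a generating acyclic cofibration. Then $C$ is $\uk$ or $\uk\sqcup\uk$, and $C'$ is cofibrant. Thus $C\sotimes j$ is $j$ or $j\sqcup j$, which is a cofibration with a locally cofibrant source.

The complexes of morphisms of $C'\sotimes D$ are cofibrant. To see this, use \eqref{formula}. The components of $\Omega^n_{C'}$ are cofibrant by \eqref{forms}. As a graded right module, $K\cong P/eD\cong V\odot D$, where
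$$
V=\bar D\oplus\bigoplus_{r\ge1}D\odot\bar D[1]^{\odot r}
$$
consists of projective $\k$-modules. So $K^{\otimes_Dn}\cong V^{\odot n}\odot D$ consists of projective $\k$-modules too. For $n\ge1$ its components are contractible, hence cofibrant. For $n=0$ they are cofibrant by assumption.

By (B2), $i\otimes D$ and $i\otimes D'$ are quasi-equivalences. By Theorem \ref{theorht}, so are $i\sotimes D$ and $i\sotimes D'$. Lemma \ref{lemmacell}(ii) now shows that the first arrow in
$$
C\sotimes D'\longrightarrow(C\sotimes D')\sqcup_{C\sotimes D}(C'\sotimes D)\xrightarrow{\ i\pp j\ }C'\sotimes D'
$$
is a quasi-equivalence. The composition is $i\sotimes D'$. So $i\pp j$ is a quasi-equivalence, and by Step 1 it is an acyclic cofibration.

\smallskip

{\it Step 3.} By Step 2 and $(*)$, the dg functor $\Xi(j,q)$ is a fibration for every fibration $q$. Applying $(*)$ once more, we see that $i\pp j$ is an acyclic cofibration for every acyclic cofibration $i$. This proves Theorem \ref{theorem02}.
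\qed

\begin{coroll}\label{corquillen}
Let $D$ be a cofibrant dg category over a commutative ring. Then $-\sotimes D$ and $\Coh_\dg(D,-)$ form a Quillen adjunction. For all $C$ and $E$ there is a natural bijection
\begin{equation}\label{inthom}
\Hot(C\otimes D,E)\cong\Hot(C,\Coh_\dg(D,E)).
\end{equation}
\end{coroll}
\begin{proof}
For $j\colon\varnothing\to D$ one has $i\pp j=i\sotimes D$, which gives the first statement. If $C^c\to C$ is a cofibrant replacement, both arrows in $C^c\sotimes D\to C^c\otimes D\to C\otimes D$ are quasi-equivalences. So \eqref{inthom} is the derived adjunction.
\end{proof}

The existence of internal Homs in $\Hot$ is due to To\"en [To], and their description by coherent transformations is known from [Fa], [COS1], [COS2]. For \eqref{inthom} we only claim a new proof. Note also that a right Quillen functor preserves path objects of fibrant objects. So Corollary \ref{corquillen} extends [Sh1, Th.~0.3] to all path objects and all ground rings.

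\section{\sc A proof of Theorem \ref{theorem03}}

\subsection{\sc The idea}
A bifunctor with two right adjoints attaches to a dg category $E$ a dg category of ``arrows in $E$''. These arrows can be composed and added, and both operations are strict dg functors. In a homotopically correct dg category of arrows, a morphism is a square commuting up to a given homotopy. We show that strictness leaves no room for these homotopies.

By an {\it internal preadditive category} we mean a pair of dg categories $L_0,L_1$, together with the structure of a preadditive category with the set of objects $\Fun_\dg(X,L_0)$ and the set of morphisms $\Fun_\dg(X,L_1)$, functorial in $X$. By the Yoneda lemma, such a structure is given by dg functors
$$
\begin{aligned}
s,t&\colon L_1\to L_0&&\text{(source and target)},\\
\iota&\colon L_0\to L_1&&\text{(identity arrow)},\\
\bullet&\colon L_1\times_{L_0}L_1\to L_1&&\text{(composition $\gamma\bullet\beta$, for $s\gamma=t\beta$)},\\
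o&\colon L_0\times L_0\to L_1&&\text{(zero arrow with given source and target)},\\
\boxplus,\boxminus&\colon L_1\times_{L_0\times L_0}L_1\to L_1&&\text{(sum and difference)}.
\end{aligned}
$$
The axioms of a preadditive category are equalities of dg functors, so they hold on morphisms as well as on objects. In particular,
\begin{gather}
\iota(t\beta)\bullet\beta=\beta=\beta\bullet\iota(s\beta),\label{unitlaw}\\
\gamma\bullet o(a,s\gamma)=o(a,t\gamma),\qquad o(t\gamma,b)\bullet\gamma=o(s\gamma,b).\label{zerolaw}
\end{gather}
Recall that limits of dg categories are computed separately on objects and on complexes of morphisms. For instance, a complex of morphisms of $L_0\times L_0$ is a direct sum of two complexes of morphisms of $L_0$. We keep the symbols $\circ$ and $+$ for the composition and the sum of morphisms inside $L_1$.

\begin{klemma}\label{keylemma}
Let $(L_0,L_1)$ be an internal preadditive category. Assume that $(s,t)\colon L_1\to L_0\times L_0$ has an acyclic cokernel on each complex of morphisms. Then $(s,t)$ is a quasi-equivalence.
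\end{klemma}

The proof is given in Section \ref{sectionkl}.

\subsection{\sc Theorem \ref{theorem03} follows from Key-Lemma \ref{keylemma}}
Let $\mathscr M$ and $j_0$ be as in Section \ref{sectionother}.

\begin{prop}\label{propdegenerate}
Let $\boxtimes\colon\mathscr M\times\mathscr M\to\mathscr M$ be a Quillen bifunctor. Then $X\boxtimes j_0$ is a weak equivalence for every cofibrant $X$.
\end{prop}
\begin{proof}
Denote the two right adjoints as follows:
$$
\Fun_\dg(X,[Y,E])=\Fun_\dg(X\boxtimes Y,E)=\Fun_\dg(Y,[X,E]').
$$
Fix a fibrant $E$, and put $L_0=[\uk,E]$ and $L_1=[I,E]$. For any $X$, the sets $\Fun_\dg(X,L_0)$ and $\Fun_\dg(X,L_1)$ are the sets of objects and of closed degree 0 morphisms of the dg category $[X,E]'$. So $(L_0,L_1)$ is an internal preadditive category, and $(s,t)=[j_0,E]$.

By Lemma \ref{lemmaj0}, $j_0$ is a cofibration between cofibrant objects. Hence $[j_0,E]$ is a fibration between fibrant objects. By Lemma \ref{lemmafull} and Key-Lemma \ref{keylemma} it is a quasi-equivalence, and by (W1) it is a weak equivalence.

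For cofibrant $X$ and $Y$ there is a natural bijection
$$
\Ho(\mathscr M)(X\boxtimes Y,E)\cong\Ho(\mathscr M)(X,[Y,E]).
$$
So $X\boxtimes j_0$ induces a bijection on $\Ho(\mathscr M)(-,E)$ for every fibrant $E$. It is therefore invertible in $\Ho(\mathscr M)$, that is, a weak equivalence.
\end{proof}

Suppose that $\boxtimes$ makes $\mathscr M$ a monoidal model category, and let $X$ be a cofibrant replacement of its unit. The unit axiom [Hov, Def.~4.2.6] says that the natural map $X\boxtimes Y\to Y$ is a weak equivalence for cofibrant $Y$. By Proposition \ref{propdegenerate}, $j_0$ is then a weak equivalence. This is false, which proves (i).

Suppose that the left derived functor of a Quillen bifunctor $\boxtimes$ is isomorphic to the derived tensor product. Then $\uk\boxtimes j_0$ and $j_0$ are isomorphic as arrows of $\Ho(\mathscr M)$, and we get the same contradiction. This proves (ii).
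\qed

\subsection{\sc A proof of Key-Lemma \ref{keylemma}}\label{sectionkl}
The dg functor $(s,t)$ has the section $o$, so it is surjective on objects. Let $g,g'$ be objects of $L_1$ lying over $(x,y)$ and $(x',y')$, and put
$$
N(g,g')=\Ker\big(L_1(g,g')\to L_0(x,x')\oplus L_0(y,y')\big).
$$
The cokernel of this map is acyclic by assumption. So we have to prove that $N(g,g')$ is acyclic.

\smallskip

{\it Step 1: reduction to zero arrows.} Let $0$ be the zero element of $L_1(g,g')$. For $\alpha\in N(g,g')$ the pair $(\alpha,0)$ is a morphism $(g,g)\to(g',g')$ of $L_1\times_{L_0\times L_0}L_1$. So $\alpha\mapsto\alpha\boxminus0$ is a chain map
$$
N(g,g')\longrightarrow N:=N\big(o(x,y),o(x',y')\big).
$$
It has the inverse $\beta\mapsto\beta\boxplus0$. It is thus enough to treat $N$.

\smallskip

{\it Step 2: two endomorphisms of identity arrows.} Consider the map
$$
(s,t)\colon L_1(\iota y',\iota y')\to L_0(y',y')\oplus L_0(y',y').
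$$
Its cokernel is acyclic, so the cocycle $(1,0)$ lies in its image up to a coboundary. That is, some element of degree 0 is mapped to $(1+db_1,db_2)$. Subtract $\iota(db_2)$ from it. We get an endomorphism $\gamma$ of $\iota y'$, of degree 0, such that
$$
s\gamma=v:=1+db,\qquad t\gamma=0,
$$
where $b=b_1-b_2$. In the same way we get an endomorphism $\gamma'$ of $\iota x'$, of degree 0, such that
$$
s\gamma'=0,\qquad t\gamma'=u:=1+da
$$
for some $a\in L_0(x',x')$ of degree $-1$.

\smallskip

{\it Step 3: the interchange law.} Let $\alpha\in N$. In $L_1\times_{L_0}L_1$ we have composable morphisms
$$
\big(\iota y,\,o(x,y)\big)\xrightarrow{\ (0,\,\alpha)\ }\big(\iota y',\,o(x',y')\big)\xrightarrow{\ (\gamma,\,o(0,v))\ }\big(\iota y',\,o(x',y')\big).
$$
Their composition is $(0,\,o(0,v)\circ\alpha)$. As $\bullet$ is a functor,
$$
0\bullet\big(o(0,v)\circ\alpha\big)=\big(\gamma\bullet o(0,v)\big)\circ(0\bullet\alpha).
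$$
The zero morphism $\iota y\to\iota y'$ equals $\iota(0)$. So the left-hand side is $o(0,v)\circ\alpha$, by \eqref{unitlaw}. On the right-hand side, $\gamma\bullet o(0,v)=o(0,0)=0$ by \eqref{zerolaw}. Hence
\begin{equation}\label{kill1}
o(0,v)\circ\alpha=0.
\end{equation}
Apply the same argument to
$$
\big(o(x,y),\,\iota x\big)\xrightarrow{\ (\alpha,\,0)\ }\big(o(x',y'),\,\iota x'\big)\xrightarrow{\ (o(u,0),\,\gamma')\ }\big(o(x',y'),\,\iota x'\big).
$$
Since $o(u,0)\bullet\gamma'=o(0,0)=0$, it gives
\begin{equation}\label{kill2}
o(u,0)\circ\alpha=0.
\end{equation}

\smallskip

{\it Step 4: the contraction.} Put $\theta=o(a,b)$. As $o$ is a dg functor,
$$
o(u,0)+o(0,v)=o(u,v)=1+d\theta.
$$
Adding \eqref{kill1} and \eqref{kill2}, we obtain $\alpha=-(d\theta)\circ\alpha$ for all $\alpha\in N$. If $\alpha$ is closed, this reads $\alpha=-d(\theta\circ\alpha)$, and $\theta\circ\alpha$ belongs to $N$. So $N$ is acyclic.
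\qed

\begin{thebibliography}{DHKS}
{\small

\bibitem[AJ]{AJ} M.~Anel, A.~Joyal, Sweedler theory for (co)algebras and the bar-cobar constructions, arXiv:1309.6952.

\bibitem[BS]{BS} M.~Batanin, B.~Shoikhet, Twisted tensor product of dg categories and Kontsevich's Swiss Cheese conjecture, arXiv:2412.03239.

\bibitem[BG]{BG} J.~Bourke, N.~Gurski, A cocategorical obstruction to tensor products of Gray-categories, {\it Theory Appl. Categ.} {\bf 30} (2015); arXiv:1412.1320.

\bibitem[COS1]{COS1} A.~Canonaco, M.~Ornaghi, P.~Stellari, Localizations of the category of $A_\infty$ categories and internal Homs, {\it Doc. Math.} {\bf 24} (2019); arXiv:1811.07830.

\bibitem[COS2]{COS2} A.~Canonaco, M.~Ornaghi, P.~Stellari, Localizations of the categories of $A_\infty$ categories and internal Homs over a ring, arXiv:2404.06610.

\bibitem[CC]{CC} J.\,L.~Castiglioni, G.~Corti\~nas, Cosimplicial versus DG-rings: a version of the Dold-Kan correspondence, {\it J. Pure Appl. Algebra} {\bf 191} (2004); arXiv:math/0306289.

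\bibitem[CQ]{CQ} J.~Cuntz, D.~Quillen, Algebra extensions and nonsingularity, {\it J. Amer. Math. Soc.} {\bf 8} (1995), 251--289.

\bibitem[DHKS]{DHKS} W.~Dwyer, P.~Hirschhorn, D.~Kan, J.~Smith, {\it Homotopy limit functors on model categories and homotopical categories}, Math. Surveys Monogr. 113, AMS, 2004.

\bibitem[Fa]{Fa} G.~Faonte, $A_\infty$-functors and homotopy theory of dg-categories, {\it J. Noncommut. Geom.} {\bf 11} (2017), 957--1000.

\bibitem[FLK]{FLK} F.~Foltz, C.~Lair, G.\,M.~Kelly, Algebraic categories with few monoidal biclosed structures or none, {\it J. Pure Appl. Algebra} {\bf 17} (1980), 171--177.

\bibitem[Hir]{Hir} P.~Hirschhorn, {\it Model categories and their localizations}, Math. Surveys Monogr. 99, AMS, 2003.

\bibitem[HL]{HL} J.~Holstein, A.~Lazarev, Enriched Koszul duality for dg categories, {\it Doc. Math.} {\bf 30} (2025), 755--786.

\bibitem[Hov]{Hov} M.~Hovey, {\it Model categories}, Math. Surveys Monogr. 63, AMS, 1999.

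\bibitem[L]{L} S.~Lack, A Quillen model structure for 2-categories, {\it K-Theory} {\bf 26} (2002), 171--205.

\bibitem[Mu]{Mu} F.~Muro, Dwyer--Kan homotopy theory of enriched categories, {\it J. Topol.} {\bf 8} (2015); arXiv:1201.1575.

\bibitem[R]{R} A.\,V.~Roiter, Matrix problems and representations of BOCS's, in: {\it Representation theory I}, Lecture Notes in Math. 831, Springer, 1980.

\bibitem[Sh1]{Sh1} B.~Shoikhet, On the twisted tensor product of small dg categories, arXiv:1803.01191.

\bibitem[Sh2]{Sh2} B.~Shoikhet, The twisted tensor product of dg categories and a contractible 2-operad, arXiv:1807.04305.

\bibitem[Sh3]{Sh3} B.~Shoikhet, A proof of the contractibility of the 2-operad defined via the twisted tensor product, arXiv:1910.12371.

\bibitem[Tab]{Tab} G.~Tabuada, Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories, {\it C. R. Math. Acad. Sci. Paris} {\bf 340} (2005), 15--19.

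\bibitem[To]{To} B.~To\"en, The homotopy theory of dg-categories and derived Morita theory, {\it Invent. Math.} {\bf 167} (2007), 615--667.

}
\end{thebibliography}

\end{document}
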